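\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\up[1]{^{(#1)}}
\newcommand\su[1]{\widetilde{#1}}
\DeclareMathOperator{\twr}{twr}

\title{A counting proof of tower-type Ramsey bounds for linear hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
He, Nie, Wigderson, and Yu proved that for all $k\ge 3$ and $C>1$, some linear
$k$-uniform hypergraph $H$ satisfies
\[
  r(H,K_n\up k)\ge \twr_{k-2}(2^{(\log n)^C})
\]
for large $n$. We give a short, self-contained proof. It includes the case
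$k=3$, which their argument takes from earlier work of Conlon et al. We show
that a hypergraph with bounded clique number and few induced subgraphs of a
fixed order must omit a linear hypergraph, and that stepping up preserves both
of these properties.
\end{abstract}
\maketitle

\section{Introduction}

For a $k$-uniform hypergraph ($k$-graph) $H$, the \emph{off-diagonal Ramsey
number} $r(H,K_n\up k)$ is the smallest $N$ for which each $k$-graph on $N$
vertices has either a copy of $H$ or an independent set of size $n$. We think
of $H$ as fixed and of $n$ as large. Write $\twr_1(x)=x$ and
$\twr_{i+1}(x)=2^{\twr_i(x)}$. An argument of Erd\H os and Rado \cite{ER} gives
\begin{equation}\label{eq:upper}
  r(H,K_n\up k)\le \twr_{k-1}(n^{O_H(1)}),
\end{equation}
and the stepping-up construction of Erd\H os, Hajnal, and Rado \cite{EHR} shows
that a tower of this height is needed when $H$ is a large clique.

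At the other extreme from cliques are the \emph{linear} hypergraphs, those in
which no two edges share two vertices. Linear $3$-graphs were long expected to
have polynomial off-diagonal Ramsey numbers, until Conlon, Fox, Gunby, He,
Mubayi, Suk, and Verstra\"ete \cite{CFG} found counterexamples.

\begin{theorem}[\cite{CFG}]\label{thm:three}
Given $C>1$, some linear $3$-graph $H$ satisfies
$r(H,K_n\up3)\ge 2^{(\log n)^C}$ whenever $n$ is large enough.
\end{theorem}

More is now known in uniformity $3$. Gishboliner, Hajebi, and Li \cite{GHL}
proved the conjecture of \cite{CFGY} that the growth is polynomial only for
iterated tripartite $H$. Conlon, He, Nie, and Post \cite{CHNP} gave a
quasipolynomial upper bound for the Fano plane. The lower bound in \cite{GHL}
has an exponent of $\log n$ close to $1$, so it does not imply
Theorem~\ref{thm:three}.

In higher uniformity, He, Nie, Wigderson, and Yu \cite{HNWY} showed that linear
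hypergraphs come within one exponential of \eqref{eq:upper}. The purpose of this
note is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.2]{HNWY}}]\label{thm:main}
Given $k\ge3$ and $C>1$, some linear $k$-graph $H$ satisfies
\[
  r(H,K_n\up k)\ge \twr_{k-2}(2^{(\log n)^C})
\]
whenever $n$ is large enough.
\end{theorem}

The proof in \cite{HNWY} starts from Theorem~\ref{thm:three} and builds a new
forbidden hypergraph in each uniformity, in such a way that a copy of it in the
stepped-up hypergraph yields a copy of its predecessor one level down. This
takes ordered expansions, estimates for dyadic partitions, and a random
oriented hypergraph analyzed with Harris's inequality. We need none of these,
and we do not assume Theorem~\ref{thm:three}. Instead of following a forbidden
hypergraph through the construction, we count induced subgraphs, and find the
forbidden hypergraph only once, at the end.

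An \emph{$h$-pattern} of a $k$-graph $G$ is a $k$-graph on $[h]=\{1,\dots,h\}$
that is isomorphic to an induced subgraph of $G$. Let $p_h(G)$ be the number of
$h$-patterns of $G$, and let $\omega(G)$ and $\alpha(G)$ be its clique and
independence numbers. (A set of fewer than $k$ vertices is both a clique and
independent.) Finally, let $H_h\up k$ be the disjoint union of all linear
$k$-graphs on $[h]$, which is itself a linear $k$-graph.

\begin{proposition}\label{prop:count}
Let $h\ge t\ge k\ge2$. Every $k$-graph $G$ with $\omega(G)<t$ and
$p_h(G)<\exp(h^2/t^{k+4})$ is $H_h\up k$-free.
\end{proposition}

Theorem~\ref{thm:main} follows because a sparse random graph has only
$h^{O(h)}$ patterns, and each step up multiplies this number by at most
$h^{2h}$. The total is thus $e^{O(h\log h)}$, well below what
Proposition~\ref{prop:count} allows.

The ingredients have precedents. Conlon, Fox, and Sudakov
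\cite[Lemma 4.1]{CFS} counted the patterns of a step-up coloring in order to
show that some two-colored clique never occurs in one, and our
Lemma~\ref{lem:patterns} is essentially their count. Making a random choice in
each edge of a sparse hypergraph and then taking a union bound is the method of
Ne\v set\v ril and R\"odl \cite{NR}; a related union bound, over dyadic
partitions and orderings, appears in \cite{HNWY}. Our stepping-up rule is the
caterpillar coloring of Jartoux, Keller, Smorodinsky, and Yuditsky \cite{JKSY},
with their extra colors all declared to be edges. Stepping up from a graph at
an exponential cost is also known, see \cite{CFG,JT}. What we add is the
observation that the pattern count and the clique number alone force a linear
hypergraph to be missing.

Section~\ref{sec:step} describes the stepping-up construction, and
Section~\ref{sec:linear} proves Proposition~\ref{prop:count} and
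Theorem~\ref{thm:main}. Logarithms are to base $2$; since $C$ is arbitrary, the
base makes no difference.

\section{Stepping up}\label{sec:step}

For distinct strings $x,y\in\{0,1\}^N$, let $\delta(x,y)\in[N]$ be the first
coordinate in which they differ.

\begin{definition}
A nonempty set $S\subseteq\{0,1\}^N$ is a \emph{caterpillar} if its elements
can be listed as $x_1,\dots,x_{r+1}$ so that, for some $d_1<\dots<d_r$,
\[
  \delta(x_i,x_j)=d_i\qquad\text{whenever } i<j.
\]
Its \emph{level set} is $L(S)=\{d_1,\dots,d_r\}$. This is the set of all values
of $\delta$ on $S$, so it does not depend on the listing, and $|L(S)|=|S|-1$.
\end{definition}

For example, $\{000,110,100,101\}$ is a caterpillar with level set $\{1,2,3\}$,
while $\{00,01,10,11\}$ is not a caterpillar.

\begin{lemma}\label{lem:cat}
Let $S\subseteq\{0,1\}^N$ be nonempty.
\begin{enumerate}[(a)]
\item If $S$ is a caterpillar, then so is each of its nonempty subsets, and
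      each subset of $L(S)$ is the level set of a subset of $S$.
\item $S$ contains a caterpillar $T$ with $|S|\le 2^{|L(T)|}$.
\item If $S$ is not a caterpillar, then some $4$-element subset of $S$ is not a
      caterpillar.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), a subset inherits the listing of $S$. For $I\subseteq[r]$, the subset
$\{x_i:i\in I\}\cup\{x_{r+1}\}$ has level set $\{d_i:i\in I\}$.

We prove (b) and (c) by induction on $|S|$, the case $|S|=1$ being trivial. The
first coordinate $d$ on which $S$ is not constant splits $S$ into nonempty
parts $A$ and $B$, say with $|A|\le|B|$. We have $\delta=d$ between the parts
and $\delta>d$ within them. Hence placing a string of $A$ in front of a
caterpillar in $B$ gives a caterpillar with one more level. As $|S|\le2|B|$,
this proves (b).

For (c), if $|A|=1$ then $B$ is not a caterpillar, and induction applies.
Otherwise, take two strings from $A$ and two from $B$. Each of the four has two
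different values of $\delta$ with the other three, so none of them can come
first in the listing of a caterpillar.
\end{proof}

\begin{definition}
Let $k\ge3$ and let $G$ be a $(k-1)$-graph on $[N]$. Its \emph{stepping up}
$\su G$ is the $k$-graph on $\{0,1\}^N$ in which a $k$-set $e$ is an edge if
either $e$ is not a caterpillar, or $e$ is a caterpillar and $L(e)\in E(G)$.
\end{definition}

We need to know what this operation does to $\omega$, $\alpha$, and $p_h$.

\begin{lemma}\label{lem:cliques}
Let $N\ge k\ge3$ and let $G$ be a $(k-1)$-graph on $[N]$. Then
$\omega(\su G)\le2^{\omega(G)}$ and $\alpha(\su G)\le2^{\alpha(G)}$. If
$k\ge4$, then moreover $\alpha(\su G)\le\alpha(G)+1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cat}(a), if a caterpillar $T$ is a clique in $\su G$, then
$L(T)$ is a clique in $G$, and likewise for independent sets. Together with
Lemma~\ref{lem:cat}(b), this gives the first two bounds.

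Now let $k\ge4$ and let $S$ be independent in $\su G$. Since
$\alpha(G)\ge k-2$, we may assume that $|S|\ge k$. All $k$-subsets of $S$ are
caterpillars. By Lemma~\ref{lem:cat}(a) so are all $4$-subsets, and by
Lemma~\ref{lem:cat}(c) so is $S$ itself. Hence $|S|=|L(S)|+1\le\alpha(G)+1$.
\end{proof}

\begin{lemma}\label{lem:patterns}
Let $N\ge h\ge k\ge3$ and let $G$ be a $(k-1)$-graph on $[N]$. Then
$p_h(\su G)\le h^{2h}p_h(G)$.
\end{lemma}

\begin{proof}
Take $h$ vertices $y_1<\dots<y_h$ of $\su G$ in lexicographic order. For $i<j$
we have
\begin{equation}\label{eq:min}
  \delta(y_i,y_j)=\min_{i\le \ell<j}\delta(y_\ell,y_{\ell+1}).
\end{equation}
Indeed, if $d$ is this minimum, then $y_i,\dots,y_j$ agree before coordinate
$d$, and their $d$th coordinates are nondecreasing and not all equal.

Choose vertices $w_1<\dots<w_h$ of $G$ that include the $h-1$ values
$\delta(y_\ell,y_{\ell+1})$, and define $f\colon[h-1]\to[h]$ by
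$\delta(y_\ell,y_{\ell+1})=w_{f(\ell)}$. By \eqref{eq:min}, the function $f$
tells us, for all $i<j$, the index $m$ with $\delta(y_i,y_j)=w_m$. It therefore
tells us which subsets of the $y_i$ are caterpillars, and which of the $w_m$
are their levels. So the pattern that $\su G$ induces on $(y_1,\dots,y_h)$ is
determined by $f$ and by the pattern that $G$ induces on $(w_1,\dots,w_h)$.
This leaves at most $h^hp_h(G)$ possibilities, and every $h$-pattern of $\su G$
arises from one of them by one of $h!\le h^h$ relabelings.
\end{proof}

\section{Linear hypergraphs}\label{sec:linear}

The construction starts from the following graph, which comes from the
classical random argument of Erd\H os \cite{E}.

\begin{lemma}\label{lem:base}
Fix integers $D\ge1$ and $h\ge2$. For every sufficiently large integer $a$,
there is a graph $G$ on $a^D$ vertices with $\alpha(G)<a$,
$\omega(G)\le4D+1$, and $p_h(G)\le h^{4Dh}$.
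\end{lemma}

We first deduce the theorem, and then prove Lemma~\ref{lem:base} and
Proposition~\ref{prop:count}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an integer $D>C$ and put $t=\twr_{k-1}(4D+1)+1$, noting that $t\ge k$. Then
fix $h\ge t$ so large that
\[
  h^{(4D+2k)h}<\exp(h^2/t^{k+4}).
\]
We show that $H=H_h\up k$, which depends only on $k$ and $C$, has the required
property.

Let $n$ be large, let $a=\lfloor\log n\rfloor$, and let $G_2$ be the graph from
Lemma~\ref{lem:base}. For $j=3,\dots,k$, number the vertices of $G_{j-1}$
arbitrarily and let $G_j$ be its stepping up. Then $G_k$ is a $k$-graph on
$\twr_{k-1}(a^D)$ vertices, and Lemmas~\ref{lem:cliques}
and~\ref{lem:patterns} give
\[
  \omega(G_k)\le\twr_{k-1}(4D+1)<t,\qquad
  p_h(G_k)\le h^{(4D+2k)h},\qquad
  \alpha(G_k)\le2^{a-1}+k-3<n.
\]
For the last of these, we used the exponential bound on $\alpha$ at the first
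step and the additive bound at the other $k-3$ steps. By
Proposition~\ref{prop:count}, $G_k$ is $H$-free. Since $a^D\ge(\log n)^C$ for
large $n$, we conclude that
\[
  r(H,K_n\up k)>\twr_{k-1}(a^D)\ge\twr_{k-2}(2^{(\log n)^C}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:base}]
On $N=a^D$ vertices, make each pair an edge independently with probability
$q=a^{-1/2}$. The expected number of independent $a$-sets is at most
$(Ne^{-q(a-1)/2})^a=o(1)$ as $a\to\infty$. For fixed $j$, the expected number
of $j$-sets spanning more than $2Dj$ edges is at most
\[
  N^j\,2^{j^2}q^{2Dj+1}=2^{j^2}q=o(1).
\]
So some outcome $G$ has $\alpha(G)<a$ and has no such $j$-set for $j=4D+2$ or
for $j=h$. The first value of $j$ rules out a clique of order $4D+2$. The
second shows that every $h$-pattern has at most $2Dh$ edges, so
$p_h(G)\le\bigl(\binom h2+1\bigr)^{2Dh}\le h^{4Dh}$.
\end{proof}

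\begin{proof}[Proof of Proposition~\ref{prop:count}]
Let $\mathcal B$ be a maximal family of $t$-subsets of $[h]$, called
\emph{blocks}, any two of which share at most one vertex. By maximality, every
$t$-subset of $[h]$ shares a pair with some block. Thus
$|\mathcal B|\binom t2\binom{h-2}{t-2}\ge\binom ht$, which gives
$|\mathcal B|\ge h^2/t^4$.

Choose a uniformly random $k$-subset of each block, independently. These sets
are the edges of a linear $k$-graph $F$ on $[h]$. Now fix an $h$-pattern $P$ of
$G$. As $\omega(G)<t$, every block contains a non-edge of $P$, so
\[
  \mathbb P\bigl(E(F)\subseteq E(P)\bigr)\le(1-t^{-k})^{|\mathcal B|}
  \le\exp(-h^2/t^{k+4}).
\]
By the union bound over the $p_h(G)$ patterns, some outcome $F$ is contained in
no $h$-pattern of $G$. This says exactly that $G$ is $F$-free. Since $F$ is a
subgraph of $H_h\up k$, the result follows.
\end{proof}

\section{Concluding remarks}

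The proof uses only that the number of blocks grows faster than $h\log h$. For
fixed $t$ and $g$ and all large $h$, the standard deletion argument \cite{EH}
gives a $t$-graph on $[h]$ with girth greater than $g$ and at least
$h^{1+\varepsilon}$ edges, where $\varepsilon=\varepsilon(t,g)>0$. Taking its
edges as the blocks shows that $H$ in Theorem~\ref{thm:main} may have
arbitrarily large girth. Remarks in \cite{HNWY} make the corresponding point
about the stepping-up argument there.

The earlier proofs give some information that ours does not. For $k=3$, the
hypergraph in \cite{CFG} has order polynomial in $C$, and ours is much larger.
Also, \cite[Proposition 1.3]{HNWY} steps up a lower bound for an arbitrary
linear hypergraph. We bypass that statement and do not reprove it.

Finally, it is asked in \cite{HNWY} whether some linear $3$-graph $H$ has
$r(H,K_n\up3)\ge2^{n^c}$ for a constant $c>0$. By
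Proposition~\ref{prop:count}, it would suffice to find $t$, $h$, and $c$ such
that, for all large $n$, there is a $3$-graph on at least $2^{n^c}$ vertices
with $\alpha<n$, $\omega<t\le h$, and $p_h<\exp(h^2/t^7)$. We do not know
whether such $3$-graphs exist.

\end{document}
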